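\documentclass[letterpaper,11pt,oneside,reqno]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[DIV=11]{typearea}

\numberwithin{equation}{section}
\newcommand{\Prob}{\mathop{\mathrm{Prob}}\nolimits}
\newcommand{\ii}{\mathbf{i}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{Grothendieck random partitions, finite rank kernels,\\ and limit shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Gavrilova and Petrov \cite{GP} on Grothendieck measures on partitions. The first says that these measures need not be determinantal point processes. It was proved for two particles by a symbolic computation with Nanson's relation between principal minors. We deduce it from the fact that an infinite triangular matrix with nonzero diagonal entries has infinite rank. The argument applies to any number $N\ge2$ of particles, all positive variables, and every admissible $\beta\ne0$.

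The second theorem is the existence of a limit shape. We obtain it from a telescoping sum and a second moment computation, using neither Schur processes nor correlation kernels nor steepest descent.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Schur and Grothendieck measures on partitions}

A random partition $\lambda=(\lambda_1\ge\ldots\ge\lambda_N\ge0)$ can be viewed as the random $N$-point set
\begin{equation*}
X=\{\ell_1>\ldots>\ell_N\}\subset\mathbb{Z}_{\ge0},\qquad \ell_j\coloneqq\lambda_j+N-j.
\end{equation*}
Its correlation functions are $\rho(I)\coloneqq\Prob(I\subseteq X)$, where $I$ is finite. The set $X$ is \emph{determinantal} if there is a function $K\colon\mathbb{Z}_{\ge0}^2\to\mathbb{C}$, called a \emph{correlation kernel}, such that $\rho(I)=\det[K(a,b)]_{a,b\in I}$ for all finite $I$. No symmetry or boundedness of $K$ is assumed. The Schur measures of Okounkov \cite{Ok} are a basic example.

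Gavrilova and Petrov \cite{GP} studied a one-parameter deformation of the Schur measures. Write $\Delta(z)\coloneqq\prod_{i<j}(z_i-z_j)$, and for any $\ell\in\mathbb{Z}_{\ge0}^N$, ordered or not, set
\begin{equation}
\label{eq:G}
G[\ell]\coloneqq\frac{\det\bigl[x_i^{\ell_j}(1-\beta x_i)^{j-1}\bigr]_{i,j=1}^N}{\Delta(x_1,\ldots,x_N)},
\qquad
\overline G[\ell]\coloneqq\frac{\det\bigl[y_i^{\ell_j}(1-\beta y_i^{-1})^{N-j}\bigr]_{i,j=1}^N}{\Delta(y_1,\ldots,y_N)}.
\end{equation}
At coinciding variables these ratios are defined by continuity, which amounts to replacing repeated rows by their derivatives. When $\ell_j=\lambda_j+N-j$ for a partition $\lambda$, they are the Grothendieck polynomials $G_\lambda(x_1,\ldots,x_N)$ and $\overline G_\lambda(y_1,\ldots,y_N)$. The \emph{Grothendieck measure} is
\begin{equation}
\label{eq:measure}
\Prob(\lambda)\coloneqq Z^{-1}\,G_\lambda(x_1,\ldots,x_N)\,\overline G_\lambda(y_1,\ldots,y_N),
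\end{equation}
where $Z$ is a normalizing constant whose value we will not need. We assume that
\begin{equation}
\label{eq:parameters}
x_i>0,\qquad y_j>0,\qquad x_iy_j<1,\qquad \beta\le y_j\qquad\text{for all }i,j.
\end{equation}
This is the parameter range of \cite{GP} with zero variables excluded. Setting $\beta=0$ gives a Schur measure.

\subsection{Absence of determinantal structure}

\begin{theorem}
\label{thm:nondet}
Let $N\ge2$, let \eqref{eq:parameters} hold, and let $\beta\ne0$. Then the Grothendieck measure \eqref{eq:measure} is not determinantal.
\end{theorem}

Theorem 1.2 of \cite{GP} asserts this for some choice of parameters, and is proved there for $N=2$, $x_i=y_j=\frac12$, $\beta=-1$. The proof substitutes the correlations on four sites into a polynomial relation between principal minors due to Nanson \cite{Na}. Both the relation and its failure are checked by symbolic computation. The authors expected the conclusion to hold for generic parameters, and Theorem~\ref{thm:nondet} confirms this.

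Our argument for $N=2$ runs as follows. A kernel would have finite rank, and so would the function $K(a,a)K(b,b)-K(a,b)K(b,a)$, which vanishes at $a=b$. The function $Z^{-1}G[a,b]\,\overline G[a,b]$ also has finite rank, but it does not vanish at $a=b$. The two functions agree for $a>b$. Their difference is then an infinite triangular matrix of finite rank with nonzero diagonal entries, which is impossible.

\subsection{Limit shape}

Let $v=\mathfrak{W}_N(u)$ be the boundary of the Young diagram of $\lambda$, drawn in coordinates rotated by $45^\circ$. Thus $\mathfrak{W}_N$ is continuous and equals $-u$ for $u\le-N$. To the right of $-N$ it has slope $-1$ on the intervals $(\ell_j-N,\ell_j-N+1)$ and slope $1$ elsewhere.

\begin{theorem}[{\cite[Theorem 1.4]{GP}}]
\label{thm:shape}
Let $x_i\equiv x>0$ and $y_j\equiv y>0$, where $xy<1$, and let $\beta<0$. Then for every $u\in\mathbb{R}$ we have, in probability,
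\begin{equation*}
\lim_{N\to\infty}N^{-1}\,\mathfrak{W}_N(uN)=\mathfrak{W}(u).
\end{equation*}
The limit $\mathfrak{W}$ is nonrandom, $1$-Lipschitz, and continuously differentiable outside a finite set. It satisfies $\mathfrak{W}(u)\ge|u|$, with equality for large $|u|$.
\end{theorem}

In \cite{GP}, following a suggestion of Kenyon, $\lambda$ is embedded into a two-dimensional Schur process by means of nonintersecting paths. The limit shape then comes from a steepest descent analysis of the kernel of that process \cite{OR}, the details of which are left to the literature.

We work with one row at a time. The law of $\lambda_k$ is that of the $k$-th row under an ordinary Schur measure. This fact is a consequence of the embedding, but it also follows directly from the summation by parts used in \cite[Proposition~2.2]{GP} to compute $Z$. The law of large numbers for these Schur measures is a case of a theorem of Borodin, Bufetov, and Olshanski \cite{BBO}, see also Bufetov and Gorin \cite{BG}. We include a short proof of it by the difference operator method of Borodin and Corwin \cite[Section~2.2.3]{BC}, which Aggarwal \cite{Ag} applied to Schur measures. The only special results that we quote are the Cauchy identity for Schur polynomials and the continuity theorem for moment generating functions.

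\subsection{Outline}

Theorem~\ref{thm:nondet} is proved in Section~\ref{sec:nondet}. The original statement of \cite{GP} needs only Sections~\ref{sub:test} and~\ref{sub:example}. Theorem~\ref{thm:shape} is proved in Section~\ref{sec:shape}, which is independent of Section~\ref{sec:nondet}. We do not revisit the other results of \cite{GP}, such as the joint law of all rows and the higher Nanson tests.

\section{Absence of determinantal structure}
\label{sec:nondet}

In this section we give a determinantal test based on rank, and show that Grothendieck measures fail it.

\subsection{A rank test}
\label{sub:test}

A function of $(a,b)$ has \emph{finite rank} if it is a finite sum of products $f(a)g(b)$. Sums and pointwise products of such functions again have finite rank. Throughout this subsection, $N\ge2$, and $X$ is a random $N$-point subset of $\mathbb{Z}_{\ge0}$ such that every $N$-point set occurs with positive probability.

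\begin{lemma}
\label{lemma:rank}
Any correlation kernel $K$ of $X$ has finite rank.
\end{lemma}

\begin{proof}
Fix a set $S$ of $N-1$ points. Since $\det K_{S,S}=\rho(S)>0$, we can form the Schur complement
\begin{equation*}
L(a,b)\coloneqq K(a,b)-K_{a,S}\,(K_{S,S})^{-1}K_{S,b}.
\end{equation*}
(This is the usual way to condition a determinantal process on containing $S$, cf.\ \cite{ST}.) The function $K-L$ has finite rank, and $L(a,b)=0$ if $a$ or $b$ lies in $S$. It suffices to show that $L$ has rank one outside $S$.

For $I$ disjoint from $S$ we have $\det L_{I,I}=\rho(S\cup I)/\rho(S)$. This is positive for $|I|=1$ and zero for $|I|\ge2$. Put $M(a,b)\coloneqq L(a,b)/L(a,a)$ for $a,b\notin S$. The principal minors of order two give $M(a,b)M(b,a)=1$. Those of order three then give
\begin{equation*}
t+t^{-1}-2=0,\qquad\text{where }t=M(a,b)M(b,c)M(c,a).
\end{equation*}
Hence $t=1$, that is, $M(a,b)=M(a,c)M(c,b)$. This identity also holds when some of $a,b,c$ coincide. Fixing $c$ completes the proof.
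\end{proof}

\begin{proposition}
\label{prop:test}
Let $J=\{0,\ldots,N-3\}$, which is empty for $N=2$. Suppose that a function $R(a,b)$ of integers $a,b\ge N-1$ has finite rank and satisfies
\begin{equation*}
R(a,b)=\Prob\bigl(X=\{a,b\}\cup J\bigr)\quad\text{for all }a>b,
\qquad\quad
R(a,a)\ne0\quad\text{for all }a.
\end{equation*}
Then $X$ is not determinantal.
\end{proposition}

\begin{proof}
Suppose that $K$ is a kernel. Let $Q(a,b)$ be the $N\times N$ determinant of $K$ with rows and columns indexed by $(a,b,N-3,\ldots,0)$. It is a polynomial in $K(a,b)$, $K(b,a)$, and functions of $a$ alone or $b$ alone. By Lemma~\ref{lemma:rank}, $Q$ has finite rank, and so does $R-Q$.

However, $Q(a,b)=R(a,b)$ for $a>b$, and $Q(a,a)=0$. Thus $R-Q$ is triangular with nonzero diagonal entries, and has nonzero minors of every order. This is a contradiction.
\end{proof}

\subsection{The two-particle example}
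\label{sub:example}

Take $N=2$, $x_1=x_2=x$, $y_1=y_2=y$, and write $d=a-b$. By l'H\^opital's rule in \eqref{eq:G},
\begin{equation*}
G[a,b]=x^{a+b-1}\bigl(d-\beta x(d-1)\bigr),\qquad
\overline G[a,b]=y^{a+b-1}\bigl(d-\beta y^{-1}(d-1)\bigr).
\end{equation*}
For the parameters $x=y=\frac12$, $\beta=-1$ used in \cite{GP}, we get
\begin{equation*}
\Prob\bigl(X=\{a,b\}\bigr)=2Z^{-1}\cdot4^{-a-b}\,(3a-3b-1)(3a-3b-2)>0,\qquad a>b.
\end{equation*}
This expression has finite rank and does not vanish at $a=b$. By Proposition~\ref{prop:test}, there is no correlation kernel. This proves \cite[Theorem~1.2]{GP}.

\subsection{Positivity of Grothendieck polynomials}

For general parameters we need the weights to be strictly positive. We derive this from the known branching rule for $G_\lambda$, cf.\ \cite{Bu}, \cite{MS}, and include its proof.

\begin{lemma}
\label{lemma:positive}
Under \eqref{eq:parameters}, we have $G_\lambda>0$ and $\overline G_\lambda>0$ for all $\lambda$.
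\end{lemma}

\begin{proof}
Reversing the order of the columns in \eqref{eq:G} gives
\begin{equation*}
\overline G_\lambda(y_1,\ldots,y_N)=(y_1\cdots y_N)^{\lambda_1}\,G_{\kappa}(y_1^{-1},\ldots,y_N^{-1}),
\qquad \kappa_j=\lambda_1-\lambda_{N+1-j}.
\end{equation*}
So it is enough to show that $G_\lambda>0$ whenever $x_i>0$ and $\beta x_i\le1$ for all $i$.

Put $c=x_N$ and $\gamma=1-\beta c$, and assume first that $\gamma\ne0$. For $j=1,\ldots,N-1$ in turn, subtract from column $j$ of the numerator of $G_\lambda$ the next column times $c^d/\gamma$, where $d=\ell_j-\ell_{j+1}$. In the row with $x_i=t$, the new entry is $t^{\ell_{j+1}}(1-\beta t)^{j-1}$ times
\begin{equation*}
t^d-\frac{c^d(1-\beta t)}{\gamma}=\frac{t-c}{\gamma}\Bigl(c^{d-1}+\gamma\sum_{r=1}^{d-1}c^{d-1-r}t^r\Bigr).
\end{equation*}
The last row becomes $(0,\ldots,0,c^{\ell_N}\gamma^{N-1})$. Expanding along it, we obtain
\begin{equation*}
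G_\lambda(x_1,\ldots,x_N)=\sum_{\mu\colon\lambda_{j+1}\le\mu_j\le\lambda_j}
c^{|\lambda|-|\mu|}\,\gamma^{\#\{j\colon\mu_j>\lambda_{j+1}\}}\,G_\mu(x_1,\ldots,x_{N-1}),
\end{equation*}
which extends to $\gamma=0$ by continuity. By induction on $N$, starting from $G_\lambda(x_1)=x_1^{\lambda_1}$, all terms are nonnegative and the term $\mu=(\lambda_2,\ldots,\lambda_N)$ is positive.
\end{proof}

\subsection{Application to Grothendieck measures and proof of Theorem \ref{thm:nondet}}

By Lemma~\ref{lemma:positive}, every $N$-point set has positive probability. Let $*$ stand for the string $N-3,\ldots,0$, and put
\begin{equation*}
R(a,b)\coloneqq Z^{-1}\,G[a,b,*]\,\overline G[a,b,*],\qquad a,b\ge N-1.
\end{equation*}
For $a>b$ this is $\Prob(X=\{a,b\}\cup J)$. In each determinant, $a$ enters only the first column and $b$ only the second, so $R$ has finite rank.

Now let $a=b$. Subtract the second column from the first in $G$, and the first column from the second in $\overline G$. This gives the straightening relations
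\begin{equation*}
G[a,a,*]=\beta\,G[a+1,a,*],\qquad \overline G[a,a,*]=\beta\,\overline G[a,a-1,*].
\end{equation*}
The strings on the right are strictly decreasing and nonnegative, so $R(a,a)\ne0$ by Lemma~\ref{lemma:positive}. Proposition~\ref{prop:test} now yields Theorem~\ref{thm:nondet}.\qed

\section{Limit shape of Grothendieck random partitions}
\label{sec:shape}

In this section $x_i\equiv x$, $y_j\equiv y$, and $\beta<0$, as in Theorem~\ref{thm:shape}.

\subsection{The distribution of one row}

For $\ell\in\mathbb{Z}_{\ge0}^N$, let $\sigma_x(\ell)$ be the value of $\det[z_i^{\ell_j}]/\Delta(z)$ at $z=(x,\ldots,x)$, that is,
\begin{equation*}
\sigma_x(\ell)=x^{\ell_1+\ldots+\ell_N-\binom N2}\prod_{i<j}\frac{\ell_i-\ell_j}{j-i}.
\end{equation*}
Extend $\sigma_x$ by zero to an antisymmetric function on $\mathbb{Z}^N$. With $e_j$ the standard basis vectors, put
\begin{equation*}
D_jf(\ell)\coloneqq f(\ell)-\beta f(\ell+e_j),\qquad D_j^\dagger f(\ell)\coloneqq f(\ell)-\beta f(\ell-e_j).
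\end{equation*}
For $t\in\{1,\ldots,N\}^N$, define a weight on configurations $\ell_1>\ldots>\ell_N\ge0$ by
\begin{equation}
\label{eq:wt}
w_t\coloneqq\Bigl(\prod_{j=1}^N D_j^{\,t_j-1}\,\sigma_x\Bigr)\cdot\Bigl(\prod_{j=1}^N (D_j^\dagger)^{N-t_j}\,\sigma_y\Bigr).
\end{equation}
These weights are absolutely summable because $xy<1$. Since $\ell_j\ge N-j$, the weight $w_{(1,2,\ldots,N)}(\ell)$ equals $G[\ell]\,\overline G[\ell]$. For $1\le k\le N$, set $\mathbb{P}_k\coloneqq Z^{-1}w_{(k,\ldots,k)}$.

\begin{lemma}
\label{lemma:row}
We have $\Prob(\ell_k=a)=\mathbb{P}_k(\ell_k=a)$ for all $a$.
\end{lemma}

\begin{proof}
Suppose that $t'=t+e_j$, where $t_{j-1}=t_j$ if $j>1$, and $t_{j+1}=t'_j$ if $j<N$. Fix all coordinates except $\ell_j=m$. Let $A(m)$ be the first factor of $w_t$ in \eqref{eq:wt}, and let $B(m)$ be the second factor of $w_{t'}$. Then
\begin{equation*}
w_t-w_{t'}=\beta\bigl(A(m+1)B(m)-A(m)B(m-1)\bigr).
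\end{equation*}
The sum over $\ell_{j+1}<m<\ell_{j-1}$ telescopes, and it vanishes because $A(\ell_{j-1})=B(\ell_{j+1})=0$ by antisymmetry. For $j=N$ use $B(-1)=0$ at the lower end, and for $j=1$ use the decay at infinity. Hence passing between $t$ and $t'$ preserves the marginal of $\ell_k$, provided $j\ne k$.

Such moves connect $(1,2,\ldots,N)$ to $(k,\ldots,k)$. For $r=1,\ldots,k-1$ in turn, raise by one all entries equal to $r$, from right to left. Then for $r=N,\ldots,k+1$, lower by one all entries equal to $r$, from left to right. The $k$-th entry is never changed.
\end{proof}

In particular, $\mathbb{P}_k$ has total mass one. Since $D_1\cdots D_N\,\sigma_x=(1-\beta x)^N\sigma_x$ on $\mathbb{Z}^N_{\ge0}$, we have
\begin{equation*}
\mathbb{P}_k(\ell)\propto\sigma_x(\ell)\,c_k(\ell),\qquad c_k\coloneqq(D_1^\dagger\cdots D_N^\dagger)^{N-k}\sigma_y.
\end{equation*}
Lowering some entries of a strictly decreasing string by one leaves it weakly decreasing. As $\beta<0$, the operator $D_1^\dagger\cdots D_N^\dagger$ therefore preserves the class of antisymmetric functions that are nonnegative on decreasing strings. So $\mathbb{P}_k$ is a probability measure.

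The Cauchy identity $\sum_\lambda s_\lambda(z)s_\lambda(y,\ldots,y)=\prod_i(1-yz_i)^{-N}$, valid for $|z_i|<y^{-1}$ \cite[Chapter~I.4]{Ma}, says that $\sum_{\ell\in\mathbb{Z}^N}\sigma_y(\ell)z^\ell=\Delta(z)\prod_i(1-yz_i)^{-N}$. Applying $D_j^\dagger$ multiplies this series by $1-\beta z_j$. Hence
\begin{equation}
\label{eq:genfun}
\sum_{\ell_1>\ldots>\ell_N\ge0}c_k(\ell)\det[z_i^{\ell_j}]=\Pi_F(z)\coloneqq\Delta(z)\prod_{i=1}^NF(z_i),
\qquad F(v)\coloneqq\frac{(1-\beta v)^{N-k}}{(1-yv)^N}.
\end{equation}
This identifies $\mathbb{P}_k$ as a Schur measure.

\subsection{Law of large numbers for the Schur measures}

For $\tau\in[0,1]$, put
\begin{equation*}
\Xi_\tau(v)\coloneqq\frac{v}{v-x}+\frac{yv}{1-yv}-(1-\tau)\frac{\beta v}{1-\beta v}.
\end{equation*}
Let $C$ be a positively oriented circle centered at $x$, of radius less than $\min(x,y^{-1}-x)$.

\begin{proposition}
\label{prop:lln}
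Let $N\to\infty$ and $k/N\to\tau$. Under $\mathbb{P}_k$, the measures $N^{-1}\sum_j\delta_{\ell_j/N}$ converge weakly in probability to a probability measure $\nu_\tau$ with moments
\begin{equation}
\label{eq:moments}
\int t^r\,\nu_\tau(dt)=\frac1{r+1}\oint_C\Xi_\tau(v)^{r+1}\frac{dv}{2\pi\ii v},\qquad r\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Fix a real $s\ne0$, and let $q=e^{s/N}$ and $Y(s)=N^{-1}\sum_jq^{\ell_j}$. We take $N$ large, so that $q$ is close to $1$. The operator $Tf(z)\coloneqq\sum_if(z_1,\ldots,qz_i,\ldots,z_N)$ multiplies $\det[z_i^{\ell_j}]$ by $\sum_jq^{\ell_j}$. By \eqref{eq:genfun},
\begin{equation*}
\mathbb{E}_k\,Y(s)^p=N^{-p}\lim_{z\to(x,\ldots,x)}\frac{T^p\,\Pi_F(z)}{\Pi_F(z)},\qquad p=1,2.
\end{equation*}
For distinct $z_i$ near $x$, summing the residues at $v=z_i$ shows that
\begin{equation*}
T\,\Pi_F(z)=\frac1{q-1}\oint_C\frac{F(qv)}{F(v)}\,\Pi_{F_v}(z)\,\frac{dv}{2\pi\ii v},
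\qquad F_v(w)\coloneqq F(w)\,\frac{qv-w}{v-w}.
\end{equation*}
The same formula applies to $F_v$ in place of $F$ if we use a smaller concentric circle $C'$. Writing $I(v)\coloneqq\bigl(\frac{qv-x}{v-x}\bigr)^N\frac{F(qv)}{F(v)}$, we obtain
\begin{align*}
\mathbb{E}_k\,Y(s)&=\frac1{N(q-1)}\oint_CI(v)\frac{dv}{2\pi\ii v},\\
\mathbb{E}_k\,Y(s)^2&=\frac1{N^2(q-1)^2}\oint_C\oint_{C'}\frac{q(v-w)^2}{(v-qw)(qv-w)}\,I(v)I(w)\frac{dw}{2\pi\ii w}\frac{dv}{2\pi\ii v}.
\end{align*}
Here $N(q-1)\to s$. Uniformly on the two fixed circles, $I\to e^{s\Xi_\tau}$, and the fraction coupling $v$ and $w$ tends to $1$. So the variance of $Y(s)$ tends to zero, and in probability
\begin{equation*}
Y(s)\to\Lambda(s)\coloneqq\frac1s\oint_Ce^{s\Xi_\tau(v)}\frac{dv}{2\pi\ii v}.
\end{equation*}
The function $\Lambda$ is entire because $C$ does not enclose $0$.

We now use the continuity theorem \cite{Cu}: if moment generating functions of probability measures converge to a finite limit on $\mathbb{R}$, then the measures converge weakly, and the limit function is the moment generating function of the limit measure. Realize our random configurations on one probability space. Every subsequence has a further subsequence along which, almost surely, $Y(s)\to\Lambda(s)$ for all rational $s\ne0$, and then for all real $s$ by monotonicity. This gives the convergence. Expanding $\Lambda$ in powers of $s$ gives \eqref{eq:moments}.
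\end{proof}

The $\ell_j$ are distinct nonnegative integers, so $\nu_\tau$ lives on $[0,\infty)$ and has a density bounded by $1$. By \eqref{eq:moments}, it is supported in $[0,\xi_*]$, where $\xi_*\coloneqq\max\{|\Xi_\tau(v)|\colon v\in C,\ \tau\in[0,1]\}$, and it depends continuously on $\tau$. Therefore the \emph{height function}
\begin{equation*}
\mathfrak{H}(\xi,\tau)\coloneqq\nu_\tau\bigl([\xi,\infty)\bigr)
\end{equation*}
is continuous in $(\xi,\tau)$ and vanishes for $\xi\ge\xi_*$.

\subsection{Properties of the height function}

\begin{lemma}
\label{lemma:height}
The function $\mathfrak{H}$ weakly decreases in $\tau$, and is continuously differentiable in the region $\mathcal{O}\coloneqq\{(\xi,\tau)\colon0<\tau<1,\ \xi>1-\tau\}$.
\end{lemma}

\begin{proof}
Let $g(\zeta,\tau)\coloneqq\int(\zeta-t)^{-1}\nu_\tau(dt)$. For $|\zeta|>\xi_*$, summing \eqref{eq:moments} and integrating by parts gives
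\begin{equation*}
g=-\oint_C\log\Bigl(1-\frac{\Xi_\tau(v)}\zeta\Bigr)\frac{dv}{2\pi\ii v}
=\frac1{2\pi\ii}\oint_C\log\frac vx\;d\log\bigl(\zeta-\Xi_\tau(v)\bigr).
\end{equation*}
The function $\zeta-\Xi_\tau$ has winding number zero along $C$, and its only pole inside $C$ is the simple pole at $x$. So it has exactly one zero $z$ there, and $g=\log(z/x)$. By analytic continuation, $z(\zeta,\tau)\coloneqq xe^{g(\zeta,\tau)}$ satisfies
\begin{equation}
\label{eq:cubic}
\Xi_\tau(z)=\zeta
\end{equation}
throughout the half-plane $\Im\zeta>0$. There the bound on the density gives $-\pi<\Im g<0$, so $\Im z<0$. Differentiating \eqref{eq:cubic} in $\zeta$ shows that the root $z$ is simple. Being continuous in $(\zeta,\tau)$, it is therefore smooth.

With principal branches of the logarithms, we claim that
\begin{equation}
\label{eq:potential}
\int\log(\zeta-t)\,\nu_\tau(dt)=\zeta\log\frac zx-\log\Bigl(\frac zx-1\Bigr)+\log\frac{1-yz}{1-yx}-(1-\tau)\log\frac{1-\beta z}{1-\beta x}-1.
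\end{equation}
Indeed, the partial derivative of the right-hand side in $z$ is $(\zeta-\Xi_\tau(z))/z=0$. So both sides have $\zeta$-derivative $g$, and both equal $\log\zeta+o(1)$ as $\zeta\to\ii\infty$.

Let $\pi\mathfrak{H}_\varepsilon(\xi,\tau)$ be the imaginary part of \eqref{eq:potential} at $\zeta=\xi+\ii\varepsilon$. The left-hand side shows that $\mathfrak{H}_\varepsilon\to\mathfrak{H}$ as $\varepsilon\searrow0$. The right-hand side shows that
\begin{equation}
\label{eq:gradient}
\pi\,\partial_\xi\mathfrak{H}_\varepsilon=\arg z,\qquad\pi\,\partial_\tau\mathfrak{H}_\varepsilon=\arg(1-\beta z),
\end{equation}
where both arguments lie in $(-\pi,0)$ since $\beta<0$. This proves the monotonicity.

Finally, let $(\zeta,\tau')\to(\xi,\tau)\in\mathcal{O}$ with $\Im\zeta>0$. The limit points of $z(\zeta,\tau')$ on the Riemann sphere form a connected set. They all solve $\Xi_\tau(z)=\xi$, which has finitely many solutions, so there is only one limit point. It is none of $0$, $\infty$, $\beta^{-1}$, because $\Xi_\tau$ takes the values $0$, $1-\tau$, $\infty$ at these points. Thus both arguments in \eqref{eq:gradient} extend continuously to $\varepsilon=0$. The gradients of $\mathfrak{H}_\varepsilon$ then converge locally uniformly in $\mathcal{O}$, and so $\mathfrak{H}\in C^1(\mathcal{O})$.
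\end{proof}

\subsection{From Schur to Grothendieck limit shapes and proof of Theorem \ref{thm:shape}}

Fix $\xi\ge0$ and let $n_N(\xi)\coloneqq N^{-1}\#\{j\colon\ell_j\ge\xi N\}$. By Lemma~\ref{lemma:height}, the continuous function $\tau\mapsto\mathfrak{H}(\xi,\tau)-\tau$ is strictly decreasing. It is nonnegative at $0$ and nonpositive at $1$, so it has a unique zero $n(\xi)\in[0,1]$.

Take $\tau\in(0,1]$ and $k=\lceil\tau N\rceil$. The event $\{n_N(\xi)\ge\tau\}$ is the same as $\{\ell_k\ge\xi N\}$. Under $\mathbb{P}_k$ we have $n_N(\xi)\to\mathfrak{H}(\xi,\tau)$ in probability, by Proposition~\ref{prop:lln}. Lemma~\ref{lemma:row} now gives
\begin{equation*}
\Prob\bigl(n_N(\xi)\ge\tau\bigr)=\mathbb{P}_k\bigl(n_N(\xi)\ge\tau\bigr)\longrightarrow
\begin{cases}1,&\tau<n(\xi),\\0,&\tau>n(\xi).\end{cases}
\end{equation*}
Hence $n_N(\xi)\to n(\xi)$ in probability under the Grothendieck measure.

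For $u\ge-1$, the quantity $N^{-1}\mathfrak{W}_N(uN)$ differs from $u+2n_N(u+1)$ by at most $2/N$. For $u\le-1$ it equals $-u$. So it converges in probability to
\begin{equation*}
\mathfrak{W}(u)\coloneqq\begin{cases}u+2n(u+1),&u\ge-1,\\-u,&u\le-1.\end{cases}
\end{equation*}
The Lipschitz bound and the inequality $\mathfrak{W}(u)\ge|u|$ pass to the limit. Since $n(\xi)=0$ for $\xi\ge\xi_*$, we have $\mathfrak{W}(u)=|u|$ for large $|u|$.

It remains to check differentiability. The functions $\mathfrak{W}(u)\pm u$ are monotone. Hence each of the equations $\mathfrak{W}(u)=-u$, $\mathfrak{W}(u)=u$, and $\mathfrak{W}(u)=u+2$ defines a closed interval, on which $\mathfrak{W}$ is linear. Outside these three intervals, the point $(u+1,n(u+1))$ lies in $\mathcal{O}$. There $\mathfrak{H}(\xi,\tau)-\tau$ is continuously differentiable, with $\tau$-derivative at most $-1$. By the implicit function theorem, $\mathfrak{W}$ is continuously differentiable near such $u$. Only the endpoints of the three intervals are left, and Theorem~\ref{thm:shape} follows.\qed

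\begin{remark}
The proof also recovers the description of the limit shape in \cite[Section~5]{GP}. Under $z=1/z_c$, equation \eqref{eq:cubic} becomes the cubic equation of that paper, and \eqref{eq:gradient} becomes its formula for $\nabla\mathfrak{H}$. In addition, \eqref{eq:potential} integrates this gradient in closed form. Wherever $|u|<\mathfrak{W}(u)<u+2$, the numbers $\xi=u+1$ and $\tau=\frac12(\mathfrak{W}(u)-u)$ satisfy
\begin{equation*}
\pi\tau=\xi\arg z-\arg(z-x)+\arg(1-yz)-(1-\tau)\arg(1-\beta z),
\end{equation*}
where $z=z(\xi+\ii0,\tau)$ and the arguments are limits from $\Im z<0$.
\end{remark}

\begin{thebibliography}{BBO15}

\bibitem[Agg15]{Ag}
A.~Aggarwal, \emph{Correlation functions of the Schur process through Macdonald difference operators}, J. Combin. Theory Ser. A \textbf{131} (2015). arXiv:1401.6979.

\bibitem[BBO15]{BBO}
A.~Borodin, A.~Bufetov, and G.~Olshanski, \emph{Limit shapes for growing extreme characters of $U(\infty)$}, Ann. Appl. Probab. \textbf{25} (2015), 2339--2381. arXiv:1311.5697.

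\bibitem[BC14]{BC}
A.~Borodin and I.~Corwin, \emph{Macdonald processes}, Probab. Theory Related Fields \textbf{158} (2014), 225--400. arXiv:1111.4408.

\bibitem[Buc02]{Bu}
A.~S.~Buch, \emph{A Littlewood--Richardson rule for the K-theory of Grassmannians}, Acta Math. \textbf{189} (2002), 37--78.

\bibitem[BG15]{BG}
A.~Bufetov and V.~Gorin, \emph{Representations of classical Lie groups and quantized free convolution}, Geom. Funct. Anal. \textbf{25} (2015), 763--814. arXiv:1311.5780.

\bibitem[Cur42]{Cu}
J.~H.~Curtiss, \emph{A note on the theory of moment generating functions}, Ann. Math. Statist. \textbf{13} (1942), 430--433.

\bibitem[GP24]{GP}
S.~Gavrilova and L.~Petrov, \emph{Tilted biorthogonal ensembles, Grothendieck random partitions, and determinantal tests}, Selecta Math. (N.S.) \textbf{30} (2024). Statement numbers refer to arXiv:2305.17747.

\bibitem[Mac95]{Ma}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

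\bibitem[MS14]{MS}
K.~Motegi and K.~Sakai, \emph{K-theoretic boson-fermion correspondence and melting crystals}, J. Phys. A \textbf{47} (2014). arXiv:1311.6076.

\bibitem[Nan97]{Na}
E.~J.~Nanson, \emph{On the relations between the coaxial minors of a determinant}, Philos. Mag. (5) \textbf{44} (1897).

\bibitem[Oko01]{Ok}
A.~Okounkov, \emph{Infinite wedge and random partitions}, Selecta Math. (N.S.) \textbf{7} (2001), 57--81.

\bibitem[OR03]{OR}
A.~Okounkov and N.~Reshetikhin, \emph{Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram}, J. Amer. Math. Soc. \textbf{16} (2003), 581--603.

\bibitem[ST03]{ST}
T.~Shirai and Y.~Takahashi, \emph{Random point fields associated with certain Fredholm determinants I: fermion, Poisson and boson point processes}, J. Funct. Anal. \textbf{205} (2003), 414--463.

\end{thebibliography}

\end{document}
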